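\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dH}{d_{\mathrm{He}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{\textbf{Necessary and Sufficient Conditions for the\\ Exponential Collapse of Ergodic Quantum Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $M$ be a von Neumann algebra with separable predual, and let $(\gamma_n)$ be a stationary ergodic sequence of faithful positive maps on $M_*$, which need not preserve the trace. For finite $M$, Nelson and Roon showed that the products of these maps collapse the state space exponentially fast if some product can be a strict contraction of Hennion's metric. We replace that metric by a smaller one adapted to the process. On algebras of any type, this turns their sufficient condition into a necessary and sufficient one and gives the exact rate. We also characterize exponential convergence of individual states. In particular, if the top Lyapunov exponent is finite and some product is strictly positive with positive probability, then all states converge exponentially fast if and only if the process is quasi-compact.
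\end{abstract}

\section*{Introduction}

A quantum system in a stationary random environment evolves by a product of random positive maps, and one would like to know when such a product forgets the initial state. Movassagh and Schenker \cite{MS22}, following Hennion \cite{Hen97}, proved that on matrix algebras it does so exponentially fast if some product is strictly positive with positive probability. Nelson and Roon \cite{NR23} obtained a version of this for finite von Neumann algebras. The purpose of this paper is to determine exactly when the conclusion holds.

Throughout, $M$ is a von Neumann algebra of any type with separable predual, $S$ is its normal state space, and $T$ is an ergodic automorphism of a probability space $(\Omega,\P)$. We fix a bounded positive random linear operator $\gamma_\omega$ on $M_*$ which is \emph{faithful}, meaning that $\gamma_\omega x\neq0$ for all $x\in S$. Such a map acts on $S$ by $\gamma\cdot x:=\gamma x/\|\gamma x\|$. Put $\gamma_n:=\gamma_{T^n\omega}$, and for $n\ge m$ put
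\[
 \Gamma_{n,m}:=\gamma_{n-1}\circ\cdots\circ\gamma_m,\qquad
 \Delta_{n,m}:=\tfrac12\sup_{x,y\in S}\|\Gamma_{n,m}\cdot x-\Gamma_{n,m}\cdot y\|,
\]
with $\Gamma_{m,m}$ the identity. Let $c(\gamma)$ be the diameter of $\gamma\cdot S$ in Hennion's metric. The main result of Nelson and Roon \cite[Theorem A]{NR23} assumes that $M$ is finite and $\P[\exists n\colon c(\Gamma_{n,0})<1]>0$. It concludes that $\Gamma_{0,-n}\cdot x$ converges almost surely to a state independent of $x$, and its proof shows that $\Delta_{0,-n}\to0$ exponentially fast. The hypothesis confines all outputs of some product to one order interval $[\eta x_0,\eta^{-1}x_0]$. In infinite dimensions it fails even for the depolarizing channel $x\mapsto\frac12x+\frac12x(1)\nu$.

For trace-preserving maps, that is, when $\gamma^*1=1$, the quantity $\Delta$ is Dobrushin's coefficient and is itself submultiplicative. This case is treated by Pathirana \cite{Pat26} for random products on matrix algebras, and by Souissi and Barhoumi \cite{SB26} for deterministic products on arbitrary von Neumann algebras. Without trace preservation $\Delta$ is not submultiplicative, and the results we know for random products give sufficient conditions. Mierczy\'nski and Shen \cite{MiS13} and Horan \cite{Hor19} assume that a cone is contracted. For classical kernels, Ligonni\`ere \cite{Lig23} assumes a Doeblin minorization and a comparison of future masses, building on \cite{BCG20}. For a single classical semigroup, Champagnat and Villemonais \cite{CV16} showed that conditions of the latter kind are also necessary.

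From these last three papers we take the idea of weighting a state by the mass it will have in the future. We build the weights into the metric. Let $\cC_n\subset M_+$ consist of the non-zero finite combinations, with non-negative coefficients, of the operators $\Gamma_{N,n}^*1$ for $N\geq n$. Define
\[
 d_n(x,y):=\sup\left\{\left|\frac{x(a)}{x(h)}-\frac{y(a)}{y(h)}\right|\colon h\in\cC_n,\ 0\le a\le h\right\},
 \qquad \kappa_{n,m}:=\diam_{d_n}(\Gamma_{n,m}\cdot S).
\]
We will see that $\kappa$ is submultiplicative and that $\Delta_{n,m}\le\kappa_{n,m}\le c(\Gamma_{n,m})$, with $\kappa=\Delta$ for trace-preserving maps. Set
\[
 \chi:=\inf_{n\ge1}\tfrac1n\E[\log\kappa_{n,0}]\in[-\infty,0].
\]
An \emph{equivariant state} is a random variable $X\in S$ such that $X_n:=X\circ T^n$ satisfies $\gamma_n\cdot X_n=X_{n+1}$. Given one, we normalize the process by $L_{n,m}:=\Gamma_{n,m}/\|\Gamma_{n,m}X_m\|$. We call $h\in M_+$ \emph{nonsingular} if $x(h)>0$ for all $x\in S$, and for random $h$ we write $h_m:=h\circ T^m$. Our first result needs no moment assumption.

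\begin{thmx}[Theorem~\ref{thm:A}]\label{A}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\P[\exists n\colon\kappa_{n,0}<1]>0$.
\item There is an equivariant state such that, almost surely, $\sup_{x\in S}\|\Gamma_{0,-n}\cdot x-X_0\|\to0$ and $\sup_{n\geq0}\|L_{n,0}\|<\infty$.
\item There are an equivariant state and a random nonsingular $h\in M_+$ such that the relative error
\[
 \varepsilon_{n,m}:=\sup_{x\in S}\left\|\frac{L_{n,m}x}{x(h_m)}-X_n\right\|
\]
satisfies $\varepsilon_{n,0}\to0$ almost surely.
\end{enumerate}
In this case $X$ and $h$ are unique, and almost surely
\begin{equation}\label{eq:rate}
 \lim_{n\to\infty}\tfrac1n\log\Delta_{0,-n}=\limsup_{n\to\infty}\tfrac1n\log\Delta_{n,0}=\chi<0.
\end{equation}
The same holds with $\varepsilon$ in place of $\Delta$.
\end{thmx}

Since $\kappa\le c$, this contains \cite[Theorem A]{NR23}, and by duality \cite[Theorem B]{NR23} (Remark~\ref{rmk:dual}). Part (iii) is an approximation by rank one operators in operator norm, as in \cite[Theorem 2]{MS22}. The corresponding statement in \cite{NR23} needs further hypotheses and applies only to inputs with bounded density.

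One would like exponential decay of $\Delta_{0,-n}$ alone to imply (i). This is false in complete generality (Example~\ref{ex:heavy}), but it is true as soon as the normalized top Lyapunov exponent
\[
 \Lambda:=\lim_{n\to\infty}\frac1n\log\frac{\|\Gamma_{n,0}\|}{\|\gamma_0\|\cdots\|\gamma_{n-1}\|}\in[-\infty,0]
\]
is finite. For instance, $\Lambda$ is finite when $\gamma_\omega^*1$ is invertible with log-integrable condition number.

\begin{thmx}[Theorem~\ref{thm:B}]\label{B}
If $\Lambda>-\infty$, then $\frac1n\log\Delta_{0,-n}\to\chi$ almost surely. Thus $\Gamma_{0,-n}\cdot S$ shrinks to a point exponentially fast if and only if $\P[\exists n\colon\kappa_{n,0}<1]>0$.
\end{thmx}

When $\chi<0$, the proof identifies $-\chi$ with the gap between the two largest Lyapunov exponents. The dependence of $\kappa_{n,0}$ on the future cannot be avoided: knowing which finite products occur with positive probability does not determine whether the process collapses, even on $\mathbb C^2$ (Example~\ref{ex:local}).

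In infinite dimensions every state may converge exponentially fast without the convergence being uniform. Our last result characterizes this weaker property. Let $\|\Gamma\|_{\mathrm{ess}}$ be the infimum of those $r$ for which finitely many balls of radius $r$ cover the image of the unit ball. The process is \emph{quasi-compact} if $\Lambda>-\infty$ and $\|\Gamma_{n,0}\|_{\mathrm{ess}}/\|\Gamma_{n,0}\|\to0$ exponentially fast almost surely. A map $\gamma$ is \emph{strictly positive} if $\gamma\cdot x$ is a faithful state for every $x\in S$. We write $X\otimes h$ for the map $v\mapsto v(h)X$.

\begin{thmx}[Theorem~\ref{thm:C}]\label{C}
If $\Lambda>-\infty$, then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is an equivariant state such that almost surely, for every $x\in S$, $\|\Gamma_{n,0}\cdot x-X_n\|\to0$ exponentially fast.
\item There are an equivariant state and a random nonsingular $h\in M_+$ such that almost surely $\|L_{n,0}-X_n\otimes h_0\|\to0$ exponentially fast.
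\item The process is quasi-compact, and almost surely for all $x,y\in S$ there is an $n$ with $d_n(\Gamma_{n,0}\cdot x,\Gamma_{n,0}\cdot y)<1$.
\end{enumerate}
If moreover $\P[\exists n\colon\Gamma_{n,0}\text{ is strictly positive}]>0$, then these conditions are equivalent to quasi-compactness alone.
\end{thmx}

The last statement uses the original positivity hypothesis of Movassagh and Schenker, with no quantitative bound on the outputs. It applies whenever $\Lambda>-\infty$ and some product is compact and strictly positive with positive probability. It is therefore a random, noncommutative form of Jentzsch's theorem on positive integral operators. We do not characterize collapse at subexponential rates.

Sections~\ref{sec:metric} and \ref{sec:contraction} develop the metrics. The three theorems are proved in Section~\ref{sec:EQP}, and Section~\ref{sec:appl} gives sufficient conditions and examples.

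\section{Preliminaries}

\subsection{Positive maps on the predual}

Let $V$ be the separable real Banach space of self-adjoint normal functionals on $M$, so that $V^*=M_{s.a.}$. All operator norms are taken on $V$. By the Jordan decomposition, the unit ball of $V$ is the convex hull of $S\cup(-S)$. Hence $\|\gamma\|=\|\gamma^*1\|$ for positive $\gamma$. Such a map is faithful exactly when $\gamma^*1$ is nonsingular, and then $x\mapsto\gamma\cdot x$ is norm continuous on $S$. The triangle inequality gives
\begin{equation}\label{eq:normalize}
 \big\|z/\|z\|-y\big\|\le2\|z-y\|\qquad z\in V_+\setminus\{0\},\ y\in S.
\end{equation}

For $h\in M_+$ and $v\in V$ define
\[
 \|v\|_h:=\max\{v(b)\colon -h\le b\le h\}.
\]
The maximum exists by weak* compactness.

\begin{lem}\label{lem:weighted}
Let $v\in V$ and $h\in M_+$.
\begin{enumerate}[label=(\arabic*)]
\item $\|v\|_h$ is jointly norm continuous in $(v,h)$, and $\|\cdot\|_h$ is a norm when $h$ is nonsingular.
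\item $\|v\|_h=\inf\{p(h)+q(h)\colon v=p-q,\ p,q\in V_+\}$.
\item $\|\gamma v\|_h\le\|v\|_{\gamma^*h}$ for every bounded positive $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{(1):} The order interval $[-h,h]$ equals $h^{1/2}[-1,1]h^{1/2}$, so $\|v\|_h=\|v(h^{1/2}\,\cdot\,h^{1/2})\|$. This gives continuity. If $h$ is nonsingular, then $e_j:=1_{[1/j,\infty)}(h)$ increases to $1$ and $e_jMe_j\subset h^{1/2}Mh^{1/2}$. The latter space is then weak* dense, so $\|v\|_h=0$ forces $v=0$.

\textbf{(2):} The infimum is a seminorm bounded by $\|h\|\|v\|$. The linear functionals it dominates are the $b\in M_{s.a.}$ with $|p(b)|\le p(h)$ for all $p\in V_+$, that is, with $-h\le b\le h$. Apply the Hahn--Banach theorem.

\textbf{(3):} The map $\gamma^*$ sends $[-h,h]$ into $[-\gamma^*h,\gamma^*h]$.
\end{proof}

\subsection{Probability theory}

By a random linear operator we mean that $\omega\mapsto\gamma_\omega v$ is measurable for each $v\in V$. Random elements of $M$ are weak* measurable. We complete $\P$ and discard $T$-invariant null sets without comment.

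All suprema and infima over random sets below are measurable, for the following reason. The space $V$ is Polish, and so is each closed ball of $M$ in the weak* topology. On these spaces the pairing is jointly continuous, the order is closed, the norm of $M$ is lower semicontinuous, and $(v,h)\mapsto\|v\|_h$ is upper semicontinuous. The maps $(\omega,v)\mapsto\gamma_\omega v$ and $(\omega,a)\mapsto\gamma_\omega^*a$ are jointly measurable. So in each case we take the extremum of a jointly measurable function over the sections of a measurable subset of $\Omega\times P$, with $P$ Polish, and the measurable projection theorem \cite[Theorem III.23]{CaV77} applies.

A family $(f_{n,m})_{n\ge m}$ is \emph{stationary} if $f_{n,m}\circ T=f_{n+1,m+1}$. We use Kingman's theorem for both $T$ and $T^{-1}$, in the following form.

\begin{thm}[\cite{Kin73}]\label{thm:kingman}
Let $f_{n,m}\geq0$ be stationary, with $f_{n,m}\le f_{n,k}f_{k,m}$ for $m<k<n$ and $\E[\log^+f_{1,0}]<\infty$. Then $\frac1n\log f_{n,0}$ and $\frac1n\log f_{0,-n}$ both converge almost surely to $\inf_{n\geq1}\frac1n\E[\log f_{n,0}]\in[-\infty,\infty)$.
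\end{thm}

We call this limit the \emph{exponent} of $f$. If $f\le1$, it is negative exactly when $\P[\exists n\colon f_{n,0}<1]>0$. We also use recurrence: if $f$ is finite almost surely, then so is $\liminf_nf\circ T^n$.

Nothing in Theorems~\ref{A}--\ref{C} changes when $\gamma_\omega$ is multiplied by a positive random scalar. \emph{Until the end of Section~\ref{sec:EQP} we therefore assume $\|\gamma_\omega\|=1$.} Then $\Lambda$ is the exponent of $\|\Gamma_{n,m}\|$.

The following part of the semi-invertible multiplicative ergodic theorem is needed only for Theorem~\ref{C}. It goes back to \cite{GTQ14}, and we use the version in \cite[Theorem 3]{Lee21}.

\begin{thm}\label{thm:MET}
If the process is quasi-compact, then there are $\Lambda'<\Lambda$, an integer $r\ge1$, and a random bounded projection $\pi$ of rank $r$ on $V$ with the following properties almost surely. Writing $\pi_n:=\pi\circ T^n$, one has $\gamma_n\pi_n=\pi_{n+1}\gamma_n$, and
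\[
 \lim_n\tfrac1n\log\|\Gamma_{n,0}v\|=\Lambda\quad(0\ne v\in\pi_0V),\qquad
 \limsup_n\tfrac1n\log\|\Gamma_{n,0}v\|\le\Lambda'\quad(v\in\ker\pi_0).
\]
\end{thm}

The cited theorem is stated over a Lebesgue space. This is no restriction, since we may pass to the law of $(\gamma_n)_{n\in\mathbb Z}$, and the contractions on $V$ form a Polish space in the strong operator topology.

\section{A Family of Metrics on the Normal State Space}\label{sec:metric}

Recall that Hennion's metric on $S$ is
\[
 \dH(x,y)=\frac{1-\mathsf m(x,y)\mathsf m(y,x)}{1+\mathsf m(x,y)\mathsf m(y,x)},\qquad \mathsf m(x,y):=\max\{t\colon ty\le x\}\in[0,1].
\]
By \cite[Proposition 3.7]{NR23}, the diameter $c(\gamma)$ of $\gamma\cdot S$ in this metric is the contraction constant used by Nelson and Roon.

\begin{define}
A \textbf{test cone} is a set $\cC$ of nonsingular elements of $M_+$ which contains $1$ and is closed under sums and under multiplication by positive scalars. For $x,y\in S$ put
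\[
 d_\cC(x,y):=\sup_{h\in\cC,\ 0\le a\le h}\left|\frac{x(a)}{x(h)}-\frac{y(a)}{y(h)}\right|
 =\frac12\sup_{h\in\cC}\left\|\frac{x}{x(h)}-\frac{y}{y(h)}\right\|_h .
\]
\end{define}

The two expressions agree by the substitution $b=2a-h$. Clearly $d_\cC$ is a metric with $\frac12\|x-y\|\le d_\cC(x,y)\le1$, and the first inequality is an equality when $\cC$ consists of scalars. For $0\le t<1$ write
\[
 \rho(t):=\Big(\frac{1+t}{1-t}\Big)^2 .
\]

\begin{lem}\label{lem:metric}
Let $\cC$ be a test cone and $x,y\in S$.
\begin{enumerate}[label=(\arabic*)]
\item $d_\cC(x,y)\le\dH(x,y)$.
\item If $d_\cC(x,y)\le t<1$, then $x(g)\le\rho(t)\,y(g)$ for all $g\in\cC$.
\item If $\|h\|\le Ky(h)$ for all $h\in\cC$, then $d_\cC(x,y)\le\frac K2\|x-y\|$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (3), fix $h\in\cC$ and $0\le a\le h$, and put $s:=x(a)/x(h)$ and $u:=y(a)/y(h)$.

\textbf{(1):} By symmetry assume $s>u$. We have $y(a)\ge\mathsf m(y,x)x(a)$ and $x(h-a)\ge\mathsf m(x,y)y(h-a)$, so $u(1-s)\ge\mathsf m(x,y)\mathsf m(y,x)\,s(1-u)$. Since $0<s(1-u)+u(1-s)\le1$,
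\[
 s-u\le\frac{s(1-u)-u(1-s)}{s(1-u)+u(1-s)}\le\dH(x,y).
\]

\textbf{(2):} Rescale $g$ so that $x(g)=R$ and $y(g)=1/R$. Testing with $0\le g\le1+g\in\cC$ gives $t\ge\frac{R}{1+R}-\frac1{1+R}$. Hence $R^2\le\rho(t)$.

\textbf{(3):} The operator $b:=a-sh$ satisfies $x(b)=0$ and $-sh\le b\le(1-s)h$. Its spectrum lies in an interval of length $\|h\|$, and $(x-y)(1)=0$. Therefore
\[
 |u-s|=\frac{|(y-x)(b)|}{y(h)}\le\frac{\|x-y\|\,\|h\|}{2y(h)}\le\frac K2\|x-y\|.\qedhere
\]
\end{proof}

\section{Contraction Mappings between Test Cones}\label{sec:contraction}

The diameter of the image bounds the Lipschitz constant for every metric in this family. For scalar cones this is Dobrushin's inequality. The proof is an oscillation argument in the manner of Hopf \cite{Hop63}; see \cite{GQ15,CF23} for related links between the Dobrushin and Birkhoff coefficients.

\begin{prop}\label{prop:contraction}
Let $\gamma$ be a bounded faithful positive map, and let $\cC,\cC'$ be test cones with $\gamma^*\cC'\subset\cC$. Then
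\[
 d_{\cC'}(\gamma\cdot x,\gamma\cdot y)\le\diam_{d_{\cC'}}(\gamma\cdot S)\;d_\cC(x,y)\qquad x,y\in S.
\]
\end{prop}
\begin{proof}
Let $D$ be the diameter, which we may assume is positive. Fix $h\in\cC'$ and $0\le a\le h$. The function
\[
 f(z):=\frac{(\gamma\cdot z)(a)}{(\gamma\cdot z)(h)}=\frac{z(\gamma^*a)}{z(\gamma^*h)}\qquad z\in S
\]
takes values in an interval $[s,s+D]$. Normal states determine the order of $M$, so $b:=(\gamma^*a-s\gamma^*h)/D$ satisfies $0\le b\le\gamma^*h$. Since $\gamma^*h\in\cC$,
\[
 |f(x)-f(y)|=D\left|\frac{x(b)}{x(\gamma^*h)}-\frac{y(b)}{y(\gamma^*h)}\right|\le D\,d_\cC(x,y).\qedhere
\]
\end{proof}

\section{Ergodic Quantum Processes}\label{sec:EQP}

For $x\in S$ and $n\ge0$ we abbreviate $x_n:=\Gamma_{n,0}\cdot x$.

\subsection{Asymptotics of the contraction coefficient}

By faithfulness, each $\cC_n$ from the introduction is a test cone, and $d_n=d_{\cC_n}$.

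\begin{lem}\label{lem:kappa}
The family $\kappa$ is stationary, and for $m\le k\le n$,
\[
 \Delta_{n,m}\le\kappa_{n,m}\le c(\Gamma_{n,m})\le1,\qquad \kappa_{n,m}\le\kappa_{n,k}\kappa_{k,m}.
\]
Its exponent is $\chi$, and $\chi<0$ if and only if $\P[\exists n\colon\kappa_{n,0}<1]>0$.
\end{lem}
\begin{proof}
The first chain follows from $\frac12\|x-y\|\le d_n(x,y)$ and Lemma~\ref{lem:metric}.(1). Since $\Gamma_{n,k}^*\Gamma_{N,n}^*1=\Gamma_{N,k}^*1$, we have $\Gamma_{n,k}^*\cC_n\subset\cC_k$, so Proposition~\ref{prop:contraction} gives submultiplicativity. The rest is Theorem~\ref{thm:kingman}.
\end{proof}

\begin{lem}\label{lem:zeroone}
The event $[\Delta_{0,-n}\to0]$ has probability zero or one. In the latter case there is a unique equivariant state.
\end{lem}
\begin{proof}
The sets $\Gamma_{0,-n}\cdot S$ decrease with $n$. On the given event their closures shrink to a point $X(\omega)\in S$, which is measurable because it is the limit of $\Gamma_{0,-n}\cdot x$. By continuity at $X(\omega)$, the sets $\Gamma_{1,-n}\cdot S$ then shrink to $\gamma_0\cdot X(\omega)$. So $T$ maps the event into itself and $X(T\omega)=\gamma_0\cdot X(\omega)$. Ergodicity gives the dichotomy. Any equivariant state lies in every $\Gamma_{0,-n}\cdot S$, which gives uniqueness.
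\end{proof}

Given an equivariant state, we have $X_n\in\Gamma_{n,m}\cdot S$, and hence
\begin{equation}\label{eq:near}
 \|\Gamma_{n,m}\cdot x-X_n\|\le2\Delta_{n,m}\qquad x\in S.
\end{equation}
Also $L_{n,k}L_{k,m}=L_{n,m}$ and $L_{n,m}X_m=X_n$. We set
\[
 h_{m,n}:=L_{n,m}^*1\in\cC_m,\qquad K_m:=\sup_{n\ge m}\|h_{m,n}\|=\sup_{n\ge m}\|L_{n,m}\|.
\]
Since $X_n(h_{n,N})=1$ for $N\ge n$, Lemma~\ref{lem:metric}.(2) shows that whenever $\kappa_{n,m}<1$,
\begin{equation}\label{eq:harnack}
 \rho(\kappa_{n,m})^{-1}\le y(h_{n,N})\le\rho(\kappa_{n,m})\qquad y\in\Gamma_{n,m}\cdot S,\ N\ge n.
\end{equation}
If $K_n<\infty$, then $\|g\|\le K_nX_n(g)$ holds for the generators $g=h_{n,N}$ of $\cC_n$, and so for all $g\in\cC_n$. In that case Lemma~\ref{lem:metric}.(3) and \eqref{eq:near} give
\begin{equation}\label{eq:reverse}
 d_n(y,X_n)\le\tfrac12K_n\|y-X_n\|\quad(y\in S),\qquad \kappa_{n,m}\le2K_n\Delta_{n,m}.
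\end{equation}

\subsection{Uniform convergence}

\begin{thm}[Theorem~\ref{A}]\label{thm:A}
Conditions (i), (ii), and (iii) of Theorem~\ref{A} are equivalent. When they hold, $X$ and $h$ are unique, and \eqref{eq:rate} holds almost surely for both $\Delta$ and $\varepsilon$.
\end{thm}
\begin{proof}
$(i)\Rightarrow(iii)$: By Lemma~\ref{lem:kappa}, $\kappa_{n,m}\to0$ almost surely as $n\to\infty$ or $m\to-\infty$, so Lemma~\ref{lem:zeroone} provides $X$. Suppose $\kappa_{n,m}<1$ and write $\rho:=\rho(\kappa_{n,m})$. For $x\in S$ and $N\ge n$ we have
\[
 x(h_{m,N})=x(h_{m,n})\;(\Gamma_{n,m}\cdot x)(h_{n,N}).
\]
So \eqref{eq:harnack} yields
\begin{equation}\label{eq:sandwich}
 \rho^{-1}h_{m,n}\le h_{m,N}\le\rho\,h_{m,n}.
\end{equation}
One choice of $n$ shows that $(h_{m,N})_N$ is bounded, and letting $n\to\infty$ then shows that it is norm Cauchy. Its limit satisfies $h_m=h_0\circ T^m$ and obeys the bounds \eqref{eq:sandwich}, so it is nonsingular. Now
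\[
 \frac{L_{n,m}x}{x(h_m)}=\frac{x(h_{m,n})}{x(h_m)}\;\Gamma_{n,m}\cdot x,
\]
and the scalar factor lies in $[\rho^{-1},\rho]$. Using \eqref{eq:near} and $\rho(t)-1=4t/(1-t)^2$, we obtain
\begin{equation}\label{eq:eps}
 \varepsilon_{n,m}\le\rho-1+2\Delta_{n,m}\le18\kappa_{n,m}\qquad\text{whenever }\kappa_{n,m}\le\tfrac12 .
\end{equation}

$(iii)\Rightarrow(ii)$: By \eqref{eq:normalize}, $\Delta_{n,m}\le2\varepsilon_{n,m}$, so $\Delta_{n,0}\to0$ almost surely. The sequence $\Delta_{0,-n}$ decreases, and each term has the same law as $\Delta_{n,0}$. Hence it tends to zero almost surely, and \eqref{eq:near} gives the convergence in (ii). Also $\|L_{n,0}\|\le(1+\varepsilon_{n,0})\|h_0\|$, so $K_0<\infty$.

$(ii)\Rightarrow(i)$: By \eqref{eq:reverse}, $\kappa_{0,-n}\le2K_0\Delta_{0,-n}\to0$ almost surely. Now use stationarity.

Assume these conditions. Then $X$ is unique by Lemma~\ref{lem:zeroone}, and $h$ is unique because (iii) forces $x(h_0)=\lim_n\|L_{n,0}x\|$. We have $\Delta_{n,m}\le\kappa_{n,m}\le2K_n\Delta_{n,m}$, where $K_0<\infty$ and, by recurrence, $\liminf_nK_n<\infty$. So \eqref{eq:rate} follows from Lemma~\ref{lem:kappa}. It passes to $\varepsilon$ by \eqref{eq:eps} and $\Delta\le2\varepsilon$.
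\end{proof}

\begin{rmk}\label{rmk:dual}
Let $\Phi:=\Gamma_{0,-n}^*$. Evaluating on normal states shows that, for $a\in M_{s.a.}$,
\[
 \pm\big(\Phi(a)-X_0(a)\Phi(1)\big)\le2\Delta_{0,-n}\|a\|\,\Phi(1).
\]
If $\Phi(1)$ is invertible, then $\|\Phi(1)^{-1/2}\Phi(a)\Phi(1)^{-1/2}-X_0(a)\|\le2\Delta_{0,-n}\|a\|$. After replacing $T$ by $T^{-1}$, this gives \cite[Theorem B]{NR23} and its non-unital version under hypothesis (i).\hfill$\blacksquare$
\end{rmk}

\subsection{Lyapunov exponents and the converse}

Given an equivariant state, put $\lambda_n:=\|\gamma_nX_n\|\in(0,1]$. Then $\|\Gamma_{n,m}X_m\|=\lambda_m\cdots\lambda_{n-1}$.

\begin{lem}\label{lem:integrable}
Let $X$ be an equivariant state such that almost surely $\frac1n\sum_{k<n}\|x_k-X_k\|\to0$ for all $x\in S$. Then $\E[\log\lambda_0]=\Lambda$.
\end{lem}
\begin{proof}
Birkhoff's theorem gives $\E[\log\lambda_0]\le\Lambda$. For $\delta>0$ and $x\in S$,
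\[
 \log\|\Gamma_{n,0}x\|=\sum_{k=0}^{n-1}\log\|\gamma_kx_k\|\le\sum_{k=0}^{n-1}\Big(\log(\lambda_k+\delta)+\delta^{-1}\|x_k-X_k\|\Big).
\]
So if $s>\E[\log(\lambda_0+\delta)]$, then almost surely the operators $e^{-sn}\Gamma_{n,0}$ are pointwise bounded on $V$. The uniform boundedness principle gives $\Lambda\le s$. Let $\delta\downarrow0$ and use monotone convergence.
\end{proof}

Suppose $\E[\log\lambda_0]>-\infty$, so that $\frac1n\log\lambda_n\to0$ almost surely. Let $q_{n,m}$ be the norm of the map $V/\R X_m\to V/\R X_n$ induced by $L_{n,m}$. By duality,
\[
 q_{n,m}=\sup_{x\in S}\dist(L_{n,m}x,\R X_n)=\sup\{\|L_{n,m}^*a\|\colon a\in M_{s.a.},\ \|a\|\le1,\ X_n(a)=0\}.
\]
This family is stationary and submultiplicative with $q_{1,0}\le1/\lambda_0$, so it has an exponent $\mu$. In the situation of Lemma~\ref{lem:integrable}, $X$ grows with the top exponent $\Lambda$ and the quotient process grows with exponent $\Lambda+\mu$. Thus $-\mu$ is the Lyapunov gap.

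\begin{lem}\label{lem:gap}
Suppose $\E[\log\lambda_0]>-\infty$ and $\mu<0$. Then almost surely $h_{0,n}$ converges in norm to some $h_0\in M_+$, and $\frac1n\log\|L_{n,0}-X_n\otimes h_0\|\to\mu$.
\end{lem}
\begin{proof}
We have $X_n(h_{n,n+1}-1)=0$ and $\|h_{n,n+1}-1\|\le1/\lambda_n$. Therefore
\[
 \|h_{0,n+1}-h_{0,n}\|=\|L_{n,0}^*(h_{n,n+1}-1)\|\le q_{n,0}/\lambda_n,
\]
which is summable. The adjoint of $L_{n,0}-X_n\otimes h_0$ sends $a$ to $L_{n,0}^*(a-X_n(a))+X_n(a)(h_{0,n}-h_0)$. Hence
\[
 q_{n,0}\le\|L_{n,0}-X_n\otimes h_0\|\le2q_{n,0}+\sum_{k\ge n}q_{k,0}/\lambda_k,
\]
and both bounds have exponential rate $\mu$.
\end{proof}

\begin{thm}[Theorem~\ref{B}]\label{thm:B}
If $\Lambda>-\infty$, then $\frac1n\log\Delta_{0,-n}\to\chi$ almost surely. If also $\chi<0$, then $\chi=\mu$.
\end{thm}
\begin{proof}
Since $\Delta\le\kappa\le1$, the first claim holds, with $\chi=0$, whenever $\frac1n\log\Delta_{0,-n}\to0$ almost surely. This covers the case in which $\Delta_{0,-n}$ decreases to a positive limit. By Lemma~\ref{lem:zeroone} we may therefore assume that $\Delta_{0,-n}\to0$ almost surely and that $X$ exists.

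For $k\ge j$ and $x\in S$ we have $\|x_k-X_k\|\le2\Delta_{k,k-j}$. The Ces\`aro means of the right side converge to $2\E[\Delta_{0,-j}]$, which tends to zero as $j\to\infty$. So Lemma~\ref{lem:integrable} gives $\E[\log\lambda_0]=\Lambda>-\infty$, and consequently $\frac1n\log\|L_{0,-n}\|\to0$. By \eqref{eq:near}, $q_{0,-n}\le2\|L_{0,-n}\|\Delta_{0,-n}$. Thus
\begin{equation}\label{eq:mu}
 \mu\le\liminf_{n\to\infty}\tfrac1n\log\Delta_{0,-n}\le0.
\end{equation}
If $\mu=0$, we are done by the first paragraph. If $\mu<0$, then Lemma~\ref{lem:gap} gives $K_0<\infty$. So condition (ii) holds, and the claim follows from Theorem~\ref{thm:A}.

Now let $\chi<0$. Then $\mu\le\chi$ by \eqref{eq:mu}. For almost every $\omega$ we can choose $j$ with $\kappa_{0,-j}<1$. For $y\in\Gamma_{0,-j}\cdot S$ and self-adjoint $a$ with $\|a\|\le1$, \eqref{eq:harnack} gives
\[
 |(y_n-X_n)(a)|=\frac{|y(L_{n,0}^*(a-X_n(a)))|}{y(h_{0,n})}\le2\rho(\kappa_{0,-j})\,q_{n,0}.
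\]
Hence $\Delta_{n,-j}\le2\rho(\kappa_{0,-j})q_{n,0}$, and \eqref{eq:rate} at $T^{-j}\omega$ gives $\chi\le\mu$.
\end{proof}

\subsection{Convergence of individual states}

The main step toward Theorem~\ref{C} is to show that the top Lyapunov exponent is simple. Here $\kappa_{n,m}$ may equal $1$ for all $n$ and $m$. We use quasi-compactness to confine both the future weights and the late states to compact sets, on which pointwise contraction becomes uniform.

\begin{prop}\label{prop:simple}
Suppose the process is quasi-compact and that one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item almost surely, for all $x,y\in S$ there is an $n$ with $d_n(x_n,y_n)<1$;
\item with positive probability, some $\Gamma_{n,0}$ is strictly positive.
\end{enumerate}
Then condition (a) of Theorem~\ref{C} holds.
\end{prop}
\begin{proof}
Let $\pi_n$ and $r$ be as in Theorem~\ref{thm:MET}, and put $U_n:=\pi_nV$. The map $\Gamma_{n,m}$ is injective on $U_m$, hence maps it onto $U_n$. It follows that $\Gamma_{n,m}^*$ is injective on the $r$-dimensional range of $\pi_n^*$.

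\medskip\noindent\textbf{Step 1: limiting weights.} For $N\geq n$ let $u_{n,N}:=\Gamma_{N,n}^*1/\|\Gamma_{N,n}\|$, a norm one element of $\cC_n$. By Theorem~\ref{thm:MET} and the uniform boundedness principle,
\[
 \|u_{n,N}-\pi_n^*u_{n,N}\|\le\frac{\|\Gamma_{N,n}(1-\pi_n)\|}{\|\Gamma_{N,n}\|}\longrightarrow0\qquad(N\to\infty).
\]
So $(u_{n,N})_N$ is norm precompact. Its set $H_n$ of cluster points is a non-empty compact set of positive norm one elements in the range of $\pi_n^*$.

For $m\le n$, the map $k\mapsto\Gamma_{n,m}^*k/\|\Gamma_{n,m}^*k\|$ sends $u_{n,N}$ to $u_{m,N}$. It is defined and continuous near $H_n$, and injective on $H_n$. By precompactness it is a homeomorphism of $H_n$ onto $H_m$. Thus for $h\in H_0$ and $n\ge0$ there is a unique positive multiple $h^{(n)}$ of an element of $H_n$ with $\Gamma_{n,0}^*h^{(n)}=h$. It depends continuously on $h$, lies in the norm closure of $\cC_n$, and satisfies $\gamma_n^*h^{(n+1)}=h^{(n)}$.

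\medskip\noindent\textbf{Step 2: each pair contracts.} We claim that almost surely every $h\in H_0$ is nonsingular, and that for all $x,y\in S$ and $h\in H_0$ the quantity
\[
 D_n(x,y,h):=\frac12\left\|\Gamma_{n,0}\Big(\frac{x}{x(h)}-\frac{y}{y(h)}\Big)\right\|_{h^{(n)}}
\]
is less than $1$ for some $n$.

Assume (I). Given $h\in H_0$ and $x\in S$, choose $y\in S$ with $y(h)>0$ and $n$ with $t:=d_n(x_n,y_n)<1$. Lemma~\ref{lem:metric}.(2) extends to the closure of $\cC_n$, so $0<y_n(h^{(n)})\le\rho(t)x_n(h^{(n)})$. Hence $x(h)>0$. By Lemma~\ref{lem:weighted}.(1) we then have $D_n(x,y,h)\le d_n(x_n,y_n)$ for all $x$, $y$, and $n$, which proves the claim.

Assume (II). By ergodicity, almost surely some $\Gamma_{n,m}$ with $m\ge0$ is strictly positive, and then so is $\Gamma_{n,0}$. Thus $x(h)=(\Gamma_{n,0}x)(h^{(n)})>0$. The functionals $p:=\Gamma_{n,0}x/x(h)$ and $q:=\Gamma_{n,0}y/y(h)$ are faithful and equal $1$ at $k:=h^{(n)}$. If $D_n(x,y,h)\geq1$, then some $b\in[-k,k]$ has $p(k-b)=q(k+b)=0$. Faithfulness gives $k=b=-k$, which is impossible.

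\medskip\noindent\textbf{Step 3: the contraction is uniform.} By Lemma~\ref{lem:weighted}, $D_n$ is continuous on $S\times S\times H_0$ and non-increasing in $n$. Let $G_j$ be the event that
\[
 D_j(x,y,h)\le1-\tfrac1j\quad\text{for all }h\in H_0\text{ and all }x,y\in S\text{ with }\|x-\pi_0x\|,\ \|y-\pi_0y\|\le\tfrac1j.
\]
Almost surely some $G_j$ occurs. Otherwise, choose a violating triple for each $j$. Since $\pi_0$ has finite rank and $H_0$ is compact, a subsequence of these triples converges in $S\times S\times H_0$. By monotonicity and continuity its limit has $D_n\geq1$ for every $n$, contrary to Step 2. We may therefore fix a deterministic $j$ with $\P[G_j]>0$.

For $x\in S$ and $h\in H_0$ we have $(\pi_0x)(h)=x(h)>0$, so $\pi_0x\neq0$. By Theorem~\ref{thm:MET}, almost surely for every $x\in S$,
\begin{equation}\label{eq:attract}
 \|x_n-\pi_nx_n\|=\frac{\|\Gamma_{n,0}(x-\pi_0x)\|}{\|\Gamma_{n,0}x\|}\longrightarrow0\quad\text{exponentially fast.}
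\end{equation}
By homogeneity, $D_{n+j}(x,y,h)$ at $\omega$ equals $D_j(x_n,y_n,h^{(n)}/\|h^{(n)}\|)$ at $T^n\omega$. Since $T^n\omega\in G_j$ for arbitrarily large $n$, it follows that $\lim_nD_n(x,y,h)\le1-1/j$ for all $x,y\in S$ and $h\in H_0$.

Now let $h\in H_0$ and $0\ne v\in V$ with $v(h)=0$. If $v=p-q$ with $p,q\in V_+$, then $p(h)=q(h)>0$ and
\[
 \|\Gamma_{n,0}v\|_{h^{(n)}}=(p(h)+q(h))\,D_n(p/\|p\|,q/\|q\|,h).
\]
Let $n\to\infty$ and then take the infimum over $p$ and $q$. Lemma~\ref{lem:weighted}.(2) gives
\begin{equation}\label{eq:strict}
 \lim_{n\to\infty}\|\Gamma_{n,0}v\|_{h^{(n)}}\le(1-\tfrac1j)\|v\|_h .
\end{equation}

\medskip\noindent\textbf{Step 4: $r=1$.} Suppose $r\ge2$, and define
\[
 \theta_{n,m}:=\sup\left\{\frac{\|\Gamma_{n,m}v\|_k}{\|v\|_{\Gamma_{n,m}^*k}}\colon k\in H_n,\ 0\ne v\in U_m,\ v(\Gamma_{n,m}^*k)=0\right\}\le1 .
\]
The denominators are positive by Step 2 and Lemma~\ref{lem:weighted}.(1). The family $\theta$ is stationary, and it is submultiplicative by Step 1. Moreover, $\theta_{n,0}$ is the maximum of the continuous function $\|\Gamma_{n,0}v\|_{h^{(n)}}/\|v\|_h$ over the non-empty compact set
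\[
 Z:=\{(h,v)\in H_0\times U_0\colon\|v\|=1,\ v(h)=0\}.
\]
These functions decrease with $n$, and by \eqref{eq:strict} they eventually drop below $1$ at each point. By compactness, $\theta_{n,0}<1$ for some $n$. So Theorem~\ref{thm:kingman} shows that $\theta_{n,0}\to0$ exponentially fast almost surely.

Let $\sigma_n:=\min\{\|w\|_k\colon k\in H_n,\ w\in U_n,\ \|w\|=1\}$, a stationary sequence of strictly positive random variables. Fix $(h,v)\in Z$. Since $1=\|h\|\le\|\Gamma_{n,0}\|\|h^{(n)}\|$,
\[
 \sigma_n\frac{\|\Gamma_{n,0}v\|}{\|\Gamma_{n,0}\|}\le\sigma_n\|\Gamma_{n,0}v\|\,\|h^{(n)}\|\le\|\Gamma_{n,0}v\|_{h^{(n)}}\le\theta_{n,0}.
\]
By recurrence, $\sigma_n$ is bounded away from zero along a subsequence. This contradicts $\frac1n\log\|\Gamma_{n,0}v\|\to\Lambda$.

\medskip\noindent\textbf{Step 5: the limit state.} The stationary sequence $\inf_{x\in S}\|x-\pi_nx\|$ tends to zero by \eqref{eq:attract}, so it vanishes almost surely. As $\pi_n$ has finite rank, a minimizing sequence has a convergent subsequence. Hence the line $U_n$ contains a state $X_n$, which is unique. It is equivariant, and it is measurable because $X_0=\pi_0x/(\pi_0x)(1)$ for any fixed $x\in S$. Finally, write $\pi_nx_n=t_nX_n$. Evaluating at $1$ gives $|t_n-1|\le\|x_n-\pi_nx_n\|$. So $\|x_n-X_n\|\le2\|x_n-\pi_nx_n\|$, and \eqref{eq:attract} gives (a).
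\end{proof}

\begin{thm}[Theorem~\ref{C}]\label{thm:C}
If $\Lambda>-\infty$, then conditions (a), (b), and (c) of Theorem~\ref{C} are equivalent. If in addition some $\Gamma_{n,0}$ is strictly positive with positive probability, then they are equivalent to quasi-compactness.
\end{thm}
\begin{proof}
$(a)\Rightarrow(b)$: By Lemma~\ref{lem:integrable}, $\log\lambda_0$ is integrable. For $x\in S$, the ratio $\|L_{n+1,0}x\|/\|L_{n,0}x\|=\|\gamma_nx_n\|/\lambda_n$ is positive and differs from $1$ by at most $\|x_n-X_n\|/\lambda_n$. These errors are summable, so $x(h_{0,n})=\|L_{n,0}x\|$ has a finite positive limit. Hence $\dist(L_{n,0}x,\R X_n)\to0$ exponentially fast. Since $S$ spans $V$, almost surely
\[
 V=\bigcup_{j\ge1}\{v\colon\dist(L_{n,0}v,\R X_n)\le je^{-n/j}\text{ for all }n\ge0\}.
\]
These sets are closed, convex, and symmetric. By Baire's theorem one of them contains a ball about $0$, so $\mu<0$. Lemma~\ref{lem:gap} now gives (b), with $h_0$ nonsingular because the limits above are positive.

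$(b)\Rightarrow(a),(c)$: Let $Q_n:=L_{n,0}-X_n\otimes h_0$. By \eqref{eq:normalize}, $\|x_n-X_n\|\le2\|Q_n\|/x(h_0)$, which gives (a). Since $X_n\otimes h_0$ has rank one,
\[
 \|\Gamma_{n,0}\|_{\mathrm{ess}}\le\|\Gamma_{n,0}X_0\|\,\|Q_n\|\le\|\Gamma_{n,0}\|\,\|Q_n\|,
\]
so the process is quasi-compact. Also $K_0<\infty$, so $K_n$ is bounded along a subsequence by recurrence. Along it, $d_n(x_n,y_n)\to0$ for all $x,y\in S$ by \eqref{eq:reverse}.

The implication $(c)\Rightarrow(a)$ and the final statement now follow from Proposition~\ref{prop:simple}.
\end{proof}

\section{Applications and Examples}\label{sec:appl}

\subsection{Minorization conditions}

A strict Hennion contraction satisfies $\eta\nu\le\gamma\cdot x\le\eta^{-1}\nu$ for a fixed state $\nu$ \cite[Theorem 3.11]{NR23}. The next result keeps only the lower bound. Its first part is a noncommutative version of Ligonni\`ere's condition \cite{Lig23}.

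\begin{cor}\label{cor:doeblin}
Condition (i) of Theorem~\ref{A} holds in each of the following cases.
\begin{enumerate}[label=(\arabic*)]
\item With positive probability there are $\ell\geq1$, $\eta>0$, and $\nu\in S$ such that $\Gamma_{\ell,0}\cdot x\ge\eta\nu$ for all $x\in S$ and $\|\Gamma_{N,\ell}\nu\|\ge\eta\|\Gamma_{N,\ell}\|$ for all $N\ge\ell$.
\item The process is quasi-compact, and with positive probability there are $\ell\geq1$, $\eta>0$, and a faithful $\nu\in S$ such that $\Gamma_{\ell,0}\cdot x\ge\eta\nu$ for all $x\in S$.
\end{enumerate}
\end{cor}
\begin{proof}
\textbf{(1):} The bound $\nu(h)\ge\eta\|h\|$ holds for the generators of $\cC_\ell$, and so for all $h\in\cC_\ell$. Fix such an $h$ and put $w:=\eta\nu/\|h\|$. Every $y\in\Gamma_{\ell,0}\cdot S$ satisfies $y/y(h)\ge w$. For $0\le a\le h$, the number $y(a)/y(h)$ therefore lies in $[w(a),1-w(h-a)]$, an interval of length $1-w(h)\le1-\eta^2$. Thus $\kappa_{\ell,0}\le1-\eta^2$.

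\textbf{(2):} Here $\Gamma_{\ell,0}$ is strictly positive, so condition (b) of Theorem~\ref{C} holds. By stationarity $h_{\ell,N}\to h_\ell$ in norm, with $h_\ell$ nonsingular. Hence the positive numbers $\|\Gamma_{N,\ell}\nu\|/\|\Gamma_{N,\ell}\|=\nu(h_{\ell,N})/\|h_{\ell,N}\|$ have a positive limit. After decreasing $\eta$, part (1) applies.
\end{proof}

When $\Lambda>-\infty$, the quasi-compactness in part (2) is also necessary, since (i) implies (a) by \eqref{eq:rate}.

\begin{exmp}
Let $M$ be infinite dimensional, let $\nu\in S$ be faithful, and let $g_\omega\in M$ be a random invertible contraction. Define
\[
 \gamma_\omega x:=x(g_\omega^*\,\cdot\,g_\omega)+x(1)\nu .
\]
This is completely positive, and it is a multiple of a trace-preserving map only when $g_\omega^*g_\omega$ is scalar. For $x\in S$ we have $1+\|g_\omega^{-1}\|^{-2}\le\|\gamma_\omega x\|\le2$. So $\Lambda>-\infty$ and $\|\Gamma_{n,0}\|$ grows exponentially. On the other hand, $\Gamma_{n,0}$ is a finite rank perturbation of a contraction, so the process is quasi-compact. As $\gamma_\omega\cdot x\ge\nu/2$, Corollary~\ref{cor:doeblin}.(2) gives all the conclusions of Theorem~\ref{A}.

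However, $c(\Gamma_{n,0})=1$ for every $n$. Otherwise one element of $V_+$ would dominate $\Gamma_{n,0}x$ for all $x\in S$. But $\Gamma_{n,0}x\ge x(g^*\,\cdot\,g)$ for an invertible $g$, so some $w\in V_+$ would dominate all of $S$. Then $w(p)\ge1$ for every non-zero projection $p$. This is impossible, because $M$ contains infinitely many pairwise orthogonal ones.\hfill$\blacksquare$
\end{exmp}

\subsection{Sharpness of the hypotheses}

In the next two examples $M=\mathbb C^2$, and $\gamma_n=\left(\begin{smallmatrix}a_n&b_n\\0&1\end{smallmatrix}\right)$ acts on column vectors, with $a_n,b_n>0$. The first basis vector is an equivariant state, and direct multiplication gives
\[
 \Delta_{0,-n}=\frac1{1+s_n},\qquad s_n:=\sum_{k=1}^na_{-1}\cdots a_{-k+1}b_{-k}.
\]

\begin{exmp}\label{ex:local}
Let $b_n=1$, and let the $a_n$ be independent, equal to $2$ with probability $p\in(0,1)$ and to $1/2$ otherwise. The same finite products occur with positive probability for every $p$, and $\Lambda>-\infty$. For $p>1/2$ the law of large numbers gives exponential collapse, with $\chi=-(2p-1)\log2$. For $p<1/2$ the sequence $s_n$ converges, and there is no collapse. For $p=1/2$, $s_n$ diverges subexponentially, so $\Delta_{0,-n}\to0$ while $\chi=0$. In particular, the bound on $\|L_{n,0}\|$ cannot be dropped from condition (ii).\hfill$\blacksquare$
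\end{exmp}

\begin{exmp}\label{ex:heavy}
Let $a_n=1$, and let the $b_n$ be independent with $\P[\log b_n>t]=t^{-1/2}$ for $t\ge1$. The probability that $n$ given terms are all at most $e^{n^{3/2}}$ is bounded by $e^{-n^{1/4}}$. By the Borel--Cantelli lemma, $\Delta_{0,-n}$ and $\Delta_{n,0}$ are both eventually at most $e^{-n^{3/2}}$. Yet $\|L_{n,0}\|=\|\Gamma_{n,0}\|\to\infty$ for the unique equivariant state. So (a) holds while (ii) and (b) fail, and $\chi=0$. Thus Theorems~\ref{B} and \ref{C} are both false without the hypothesis $\Lambda>-\infty$.\hfill$\blacksquare$
\end{exmp}

\begin{exmp}
Let $M=\ell^\infty(\{*,0,1,2,\ldots\})$, and let $\xi_n$ be independent identically distributed positive integers with infinite mean. Define
\[
 \gamma_n\delta_0=\delta_0,\qquad\gamma_n\delta_j=\tfrac12\delta_{j-1}\quad(j\ge1),\qquad\gamma_n\delta_*=\tfrac12\delta_{\xi_n}.
\]
Then $\Lambda=0$. For $x\in S$, the mass of $\Gamma_{n,0}x$ away from $0$ is at most $2^{-n}$, and its mass at $0$ is non-decreasing and eventually positive. So (a) holds with $X=\delta_0$, although $\Delta_{n,m}=1$ for all $n\ge m$. Moreover, almost surely $\xi_{-n}\ge n$ infinitely often, and for these $n$ the state $\Gamma_{0,-n}\cdot\delta_*$ is orthogonal to $\delta_0$. By stationarity, (a) always implies $\Gamma_{0,-n}\cdot x\to X_0$ in probability. This example shows that it does not imply almost sure convergence in that direction.\hfill$\blacksquare$
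\end{exmp}

\begin{thebibliography}{GTQ14}

\bibitem[BCG20]{BCG20} V.~Bansaye, B.~Cloez, and P.~Gabriel, \emph{Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions}, Acta Appl. Math. \textbf{166} (2020); arXiv:1710.05584.

\bibitem[CaV77]{CaV77} C.~Castaing and M.~Valadier, \emph{Convex analysis and measurable multifunctions}, Lecture Notes in Mathematics, vol.~580, Springer, 1977.

\bibitem[CF23]{CF23} S.~N. Cohen and E.~Fausti, \emph{Hyperbolic contractivity and the Hilbert metric on probability measures}, arXiv:2309.02413.

\bibitem[CV16]{CV16} N.~Champagnat and D.~Villemonais, \emph{Exponential convergence to quasi-stationary distribution and $Q$-process}, Probab. Theory Related Fields \textbf{164} (2016), 243--283.

\bibitem[GQ15]{GQ15} S.~Gaubert and Z.~Qu, \emph{Dobrushin's ergodicity coefficient for Markov operators on cones}, Integral Equations Operator Theory \textbf{81} (2015); arXiv:1307.4649.

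\bibitem[GTQ14]{GTQ14} C.~Gonz\'alez-Tokman and A.~Quas, \emph{A semi-invertible operator Oseledets theorem}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1230--1272.

\bibitem[Hen97]{Hen97} H.~Hennion, \emph{Limit theorems for products of positive random matrices}, Ann. Probab. \textbf{25} (1997), 1545--1587.

\bibitem[Hop63]{Hop63} E.~Hopf, \emph{An inequality for positive linear integral operators}, J. Math. Mech. \textbf{12} (1963), 683--692.

\bibitem[Hor19]{Hor19} J.~Horan, \emph{Asymptotics for the second-largest Lyapunov exponent for some Perron--Frobenius operator cocycles}, arXiv:1910.12112.

\bibitem[Kin73]{Kin73} J.~F.~C. Kingman, \emph{Subadditive ergodic theory}, Ann. Probab. \textbf{1} (1973), 883--899.

\bibitem[Lee21]{Lee21} G.~Lee, \emph{Constructing the Oseledets decomposition with subspace growth estimates}, arXiv:2110.13226.

\bibitem[Lig23]{Lig23} M.~Ligonni\`ere, \emph{Ergodic behavior of products of random positive operators}, arXiv:2312.12088.

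\bibitem[MiS13]{MiS13} J.~Mierczy\'nski and W.~Shen, \emph{Principal Lyapunov exponents and principal Floquet spaces of positive random dynamical systems. I. General theory}, Trans. Amer. Math. Soc. \textbf{365} (2013); arXiv:1209.3475.

\bibitem[MS22]{MS22} R.~Movassagh and J.~Schenker, \emph{An ergodic theorem for quantum processes with applications to matrix product states}, Comm. Math. Phys. \textbf{395} (2022), 1175--1196.

\bibitem[NR23]{NR23} B.~Nelson and E.~B. Roon, \emph{Ergodic quantum processes on finite von Neumann algebras}, arXiv preprint, September 2023.

\bibitem[Pat26]{Pat26} L.~Pathirana, \emph{Asymptotic replacement for quantum channel products with applications to inhomogeneous matrix product states}, arXiv:2605.00157.

\bibitem[SB26]{SB26} A.~Souissi and A.~Barhoumi, \emph{Ergodicity, memory loss, and directional stability on von Neumann algebras}, arXiv:2610.37143.

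\end{thebibliography}
\end{document}
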